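\documentclass[11pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4,amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{art}[thm]{}
\numberwithin{equation}{thm}

\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}
\def\G{{\mathbb G}}\def\K{{\mathbb K}}\def\V{{\mathbb V}}
\def\LL{{\mathbb L}}\def\PP{{\mathbb P}}
\def\an{{\rm an}}\def\trop{{\rm trop}}\def\Trop{{\rm Trop}}
\def\vol{{\rm vol}}\def\st{{\rm st}}\def\Num{{\rm N}}
\def\Spec{{\rm Spec}\,}\def\relint{{\rm relint}}
\newcommand{\Acal}{{\mathscr A}}\newcommand{\Ccal}{{\mathscr C}}
\newcommand{\Lcal}{{\mathscr L}}\newcommand{\Ocal}{{\mathscr O}}
\newcommand{\Rcal}{{\mathscr R}}\newcommand{\Xcal}{{\mathscr X}}
\newcommand{\metr}{{\|\hspace{1ex}\|}}

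\title{Positivity of delta-forms in all bidegrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gubler and K\"unnemann characterized semipositivity of a formal metric by functorial positivity properties of its first Chern $\delta$-form. We treat arbitrary $\delta$-forms of type $(p,p)$ on the analytification of an $n$-dimensional variety. We show that functoriality is automatic, both for positivity as a current and for positivity as a $\delta$-current. The first notion means that certain residue classes are nef, and the second means that they are pseudoeffective. The two notions agree if and only if $p\in\{0,1,n-1,n\}$. Over every ground field, this range is already optimal for polynomials in the Chern forms of formal metrics.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\setcounter{section}{-1}
\tableofcontents

\section{Introduction}

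Positivity entered non-archimedean Arakelov theory through models. Following Zhang \cite{Zh}, one calls the metric induced by a model of a line bundle semipositive if the model is nef on the special fibre. The forms and currents of Chambert-Loir and Ducros \cite{CD} provide an analytic notion of positivity. Gubler and K\"unnemann \cite{GK17} enlarged the algebra of smooth forms to an algebra of $\delta$-forms, which contains the first Chern forms of formal metrics. A $\delta$-form $\alpha$, and also a generalized $\delta$-form, defines a current $[\alpha]_D$, which is tested on smooth forms, and a $\delta$-current $[\alpha]_E$, which is tested on $\delta$-forms.

The main theorem of \cite{GK} compares these notions when $\alpha=c_1(L,\metr)$ for a formal metric. It says that semipositivity is equivalent to each of the following: $\alpha$ is a positive $\delta$-form; all pull-backs of $\alpha$ are positive currents; all pull-backs of $\alpha$ are positive $\delta$-currents; $\alpha$ is positive on all closed curves. The theorem does not cover higher bidegrees, and it does not say whether one may omit the pull-backs.

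The later comparison results known to us also concern bidegree $(1,1)$. Wanner \cite{Wa} treated curves. Gubler and Rabinoff \cite{GR1,GR2} extended the criterion by curves to $\R$-piecewise linear functions on analytic spaces. In the introduction of \cite{GR1}, they record as open whether positivity of the current alone implies semipositivity. Wu \cite{Wu} compared local and global notions of plurisubharmonicity which are defined by approximation. In higher bidegree, the closest result is Mihatsch's construction of pull-backs \cite{Mi}. It shows that the \emph{vanishing} of a $\delta$-form is automatically functorial.

In this paper, we determine the relations between the above positivity notions in all bidegrees. Let $K$ be an algebraically closed field which is complete for a non-trivial non-archimedean absolute value. Let $X$ be a variety of dimension $n$ over $K$, let $W\subseteq X^\an$ be open and let $0\le p\le n$. In type $(p,p)$ there are weak, ordinary and strong positivity. The symbol $*$ stands for any one of the three, and $*^\vee$ for the dual notion.

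Our tool is a notion of value of a $\delta$-form at a point. The points, called \emph{places} of $W$, are Abhyankar valuations of arbitrary rank with centre in $W$. The value $\alpha(\xi)$ at a place $\xi$, called the \emph{residue}, is a numerical class on the models of the residue field of $\xi$, with coefficients in constant superforms. Nef and pseudoeffective classes of this kind are defined in Section~\ref{num}, and residues are constructed in Section~\ref{res}. Using a specialization argument from Section~\ref{spec}, we prove in Section~\ref{forms} the following result.

\begin{thm}\label{A}
For a symmetric generalized $\delta$-form $\alpha$ of type $(p,p)$ on $W$, the following conditions are equivalent:
\begin{itemize}
\item[(1)] The residue $\alpha(\xi)$ is $*$-nef for every place $\xi$ of $W$.
\item[(2)] The generalized $\delta$-form $\alpha$ is $*$-positive, i.e.\ $[f^*\alpha]_D$ is $*$-positive for every morphism $f:X'\to X$ of varieties.
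\item[(3)] The current $[\alpha]_D$ is $*$-positive.
\end{itemize}
In the case of weak positivity, they are also equivalent to:
\begin{itemize}
\item[(4)] For every closed subvariety $Z\subseteq X$ of dimension $p$, the restriction of $\alpha$ to $W\cap Z^\an$ is a positive measure.
\end{itemize}
\end{thm}

Here $\alpha$ need not be closed. The counterpart for $\delta$-currents and the comparison of the two notions are proved in Section~\ref{currents}.

\begin{thm}\label{B}
For $\alpha$ as above, the following conditions are equivalent:
\begin{itemize}
\item[(1$'$)] The residue $\alpha(\xi)$ is $*$-pseudoeffective for every place $\xi$ of $W$.
\item[(2$'$)] The $\delta$-current $[f^*\alpha]_E$ is $*$-positive for every morphism $f:X'\to X$.
\item[(3$'$)] The $\delta$-current $[\alpha]_E$ is $*$-positive.
\end{itemize}
\end{thm}

\begin{thm}\label{C}
{\rm (a)} If $p\in\{0,1,n-1,n\}$, then the seven conditions in Theorems \ref{A} and \ref{B} are equivalent.

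{\rm (b)} If $2\le p\le n-2$ and $W\ne\emptyset$, then there are strongly positive $\delta$-forms $\alpha$ and $\beta$ of types $(p,p)$ and $(n-p,n-p)$ with compact support in $W$ such that $\int_W\alpha\wedge\beta<0$. In particular, $[\alpha]_E$ is not even weakly positive.
\end{thm}

In Section~\ref{formal}, we translate these results into statements about models.

\begin{thm}\label{D}
Let $X$ be proper, let $\Xcal$ be an algebraic $K^\circ$-model with reduction map $\pi$, and let $\Lcal_1,\dots,\Lcal_r$ be line bundles on $\Xcal$ with generic fibres $L_i$. For a homogeneous real polynomial $P$ of degree $p$, put
\[
\alpha=P\bigl(c_1(L_1,\metr_{\Lcal_1}),\dots,c_1(L_r,\metr_{\Lcal_r})\bigr),\qquad a=P\bigl(c_1(\Lcal_1),\dots,c_1(\Lcal_r)\bigr).
\]
\begin{itemize}
\item[(a)] The conditions of Theorem \ref{A} hold on $W$ if and only if $\deg(a\cap[Y])\ge0$ for every $p$-dimensional closed subvariety $Y$ of $\Xcal_s$ contained in $\pi(W)$.
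\item[(b)] The conditions of Theorem \ref{B} hold on $W$ if and only if $g^*a\cap[S]$ is pseudoeffective for every projective variety $S$ over $\tilde K$ and every morphism $g:S\to\Xcal_s$ with image in $\pi(W)$.
\item[(c)] For every $K$ and all $2\le p\le n-2$, there are such data for which the conditions in {\rm (a)} hold and those in {\rm (b)} fail.
\end{itemize}
\end{thm}

For $p=1$, we recover the main theorem of \cite{GK} and see that the word ``functorial'' can be deleted from it. The same case answers the question of \cite{GR1} for open subsets of algebraic varieties. We work throughout with the $\delta$-forms of \cite{GK17}. We do not treat the larger class of \cite{Mi}, nor non-algebraic analytic spaces.

Several ingredients have predecessors. The residue extends the residue line bundle of a piecewise linear function from \cite{CD,GJR}. Tropicalizations in higher rank are studied in \cite{FR}. The condition in Theorem \ref{D}(b) is the universal pseudoeffectivity of Fulger and Lehmann \cite{FL}, and Proposition \ref{ext} is modelled on their descent theorem for this notion. In residue characteristic zero, Theorem \ref{D}(c) rests on the nef classes with negative product found by Debarre, Ein, Lazarsfeld and Voisin \cite{DELV}. Theorem \ref{C}(b) is a semi-tropical version of the same phenomenon.

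\subsection{Terminology}

We follow \cite[\S\S1--2]{GK}. The valuation of $K$ is $v=-\log|\ |$, its value group is $\Gamma$ and its residue field is $k=\tilde K$. Varieties are integral. A torus $T$ has character lattice $M$, characters $\chi^u$ and dual lattice $N$. Polyhedra are integral $\R$-affine, and $\LL_\tau$ is the linear space parallel to $\tau$.

On a tropical chart $(V,\varphi_U)$, a generalized $\delta$-form is represented by a $\delta$-preform $\tilde\alpha$ on an open set $\tilde\Omega\subseteq N_{U,\R}$ with $V=\trop_U^{-1}(\tilde\Omega)$. It is called \emph{symmetric} if such representatives can locally be chosen symmetric. It is $*$-positive if, after every pull-back to a tropical chart of a variety over $X$, all coefficients of the polyhedral supercurrent $\tilde\alpha\wedge\delta_{\Trop(U)}=\sum_\tau\alpha_\tau\wedge\delta_\tau$ are pointwise $*$-positive. This implies symmetry, and it agrees with the description in Theorem \ref{A}(2) by \cite[Prop.~2.13]{GK}. A symmetric current (resp.\ $\delta$-current) is $*$-positive if it is non-negative on all $*^\vee$-positive smooth forms (resp.\ $\delta$-forms) with compact support.

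For a cycle $Y$ on a torus and a compactly supported $\delta$-preform $\theta$, we put $\int_Y\theta:=\int\theta\wedge\delta_{\Trop(Y)}$. For a subvariety $Y$ over $K$, this is the integral over $Y^\an$ of the generalized $\delta$-form induced by $\theta$ (see \cite[\S5]{GK17}).

\section{Numerical classes on function fields}\label{num}

This section is purely algebraic. We introduce the rings in which residues take their values, together with two cones in them.

\begin{art}\label{lin}
Let $\V$ be a real vector space of dimension $t$. We denote by $A^s(\V)$ the space of symmetric $(s,s)$-superforms with constant coefficients on $\V^*$. The forms
\[
\vol(u_1,\dots,u_s):=d'u_1\wedge d''u_1\wedge\dots\wedge d'u_s\wedge d''u_s\qquad(u_i\in\V)
\]
generate the strongly positive cone. The three positivity cones are closed. They are preserved by linear maps $\V\to\V'$ and by multiplication with strongly positive forms. The pairing $A^s(\V)\times A^{t-s}(\V)\to A^t(\V)\cong\R$ is perfect, and the $*$-positive cone is dual to the $*^\vee$-positive cone. The ordinary positive cone consists of the positive semidefinite forms on $\bigwedge^s\V^*$, so it contains no line.
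\end{art}

\begin{art}\label{Nl}
For a projective variety $S$ over $k$, let $\Num^l(S)$ be the space of real polynomials of weight $l$ in Chern classes of vector bundles, modulo those of degree zero on all $l$-dimensional subvarieties. It is dual to the finite dimensional space of numerical classes of $l$-cycles \cite[\S19.1]{Fu}. For a finitely generated field $F$ over $k$, let $\Num^l(F)$ be the direct limit of $\Num^l(S)$ over the projective models $S$ of $F$.

A vector bundle acquires a complete flag on a suitable modification. Hence finitely many given classes in $\Num^\bullet(F)$ are polynomials in very ample divisor classes on a suitable model.
\end{art}

\begin{definition}\label{cones}
Let $d$ be the transcendence degree of $F/k$. We put
\[
R^p(\V,F):=\bigoplus_{s+l=p}A^s(\V)\otimes\Num^l(F).
\]
Let $a\in R^p(\V,F)$ be defined on the model $S$. For a closed subvariety $Y\subseteq S$ of dimension $l$, we get $a\cdot Y\in A^{p-l}(\V)$ by evaluating the component in $A^{p-l}(\V)\otimes \Num^l(S)$ on $Y$. We write $\deg a:=a\cdot S$.

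We call $a$ \emph{$*$-nef} if $a\cdot Y$ is $*$-positive for all $Y$. We call $a$ \emph{$*$-pseudoeffective} if $\deg(ab)\ge0$ for all $*^\vee$-nef $b\in R^{t+d-p}(\V,F)$.
\end{definition}

By the projection formula, the pull-back of a $*$-nef class along a morphism $S'\to S$ is $*$-nef. For surjective morphisms the converse holds, since every subvariety of $S$ is the image of a subvariety of the same dimension. So the definition does not depend on $S$. Both properties can be checked separately on the components of $a$.

The next lemma is a form of the compatibility of flat pull-back with numerical equivalence. Compare \cite{Da} for normal varieties.

\begin{lem}\label{transfer}
Let $g:S\to S_0$ be a flat morphism of projective varieties of relative dimension $e$, and let $b\in\Num^{e+q}(S)$ be a polynomial in divisor classes. Then there is a unique $g_*b\in\Num^q(S_0)$ with $g_*b\cdot Y=b\cdot[g^{-1}Y]$ for all $q$-dimensional subvarieties $Y$ of $S_0$.
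\end{lem}

\begin{proof}
By polarization, we may assume $b=H^{e+q}$ with $H$ ample. For $m\gg0$, the sheaf $g_*\Ocal(mH)$ is locally free and
\[
\chi\bigl(Y,g_*\Ocal(mH)|_Y\bigr)=\chi\bigl(g^{-1}Y,\Ocal(mH)\bigr)
\]
for all subvarieties $Y$. The right hand side is a polynomial in $m$ of degree $e+\dim Y\le\dim S$. Its coefficient of $m^{e+q}$ is a linear combination, independent of $Y$, of its values at $\dim S+1$ large integers. Hence there is $\kappa\in K^0(S_0)_\Q$ such that $\chi(Y,\kappa)$ vanishes for $\dim Y<q$ and equals $b\cdot[g^{-1}Y]$ for $\dim Y=q$.

By Riemann--Roch \cite[\S18.3]{Fu}, $\chi(Y,\kappa)$ is the degree of ${\rm ch}(\kappa)\cap{\rm Td}(Y)$, where ${\rm Td}(Y)$ is $[Y]$ plus terms of lower dimension. Induction on $i$ shows that ${\rm ch}_i(\kappa)$ is numerically trivial for $i<q$. Then ${\rm ch}_q(\kappa)$ is the required class.
\end{proof}

\begin{prop}\label{ext}
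Let $\V_0\subseteq\V$ and $F_0\subseteq F$. Then $a_0\in R^p(\V_0,F_0)$ is $*$-nef (resp.\ $*$-pseudoeffective) if and only if its image $a\in R^p(\V,F)$ is.
\end{prop}

\begin{proof}
For nefness, use the remark after Definition \ref{cones} and a retraction $\V\to\V_0$. For pseudoeffectivity, let $t_0,d_0$ be the invariants of $(\V_0,F_0)$. We may assume $0\neq a_0\in A^s(\V_0)\otimes\Num^l(F_0)$.

Suppose that $a$ is $*$-pseudoeffective and let $b_0$ be $*^\vee$-nef of complementary degree to $a_0$. Choose a basis $u$ of a complement of $\V_0$ in $\V$ and a very ample class $H$ on a high model of $F$. Then $b=b_0\,\vol(u)H^{d-d_0}$ is $*^\vee$-nef, and $\deg(ab)$ is a positive multiple of $\deg(a_0b_0)$. So $\deg(a_0b_0)\ge0$.

Conversely, suppose that $a_0$ is $*$-pseudoeffective and let $b\in A^{t-s}(\V)\otimes\Num^{d-l}(F)$ be $*^\vee$-nef. By \ref{Nl} and flattening \cite[5.2.2]{RG}, there is a flat morphism $g:S\to S_0$ of models such that $a_0$ is defined on $S_0$ and $b$ is a polynomial in divisor classes on $S$. The transpose $\rho:A^{t-s}(\V)\to A^{t_0-s}(\V_0)$ of $A^s(\V_0)\to A^s(\V)$ preserves $*^\vee$-positivity. By Lemma \ref{transfer}, the class $b_0=(\rho\otimes g_*)b$ is $*^\vee$-nef. Flat pull-back commutes with Chern classes, so $\deg(ab)=\deg(a_0b_0)\ge0$.
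\end{proof}

\begin{prop}\label{kleiman}
If $p\le1$ or $p\ge t+d-1$, then every $*$-nef element of $R^p(\V,F)$ is $*$-pseudoeffective.
\end{prop}

\begin{proof}
We need $\deg(ab)\ge0$ for $a$ $*$-nef and $b$ $*^\vee$-nef of complementary degree. By symmetry, we may assume $p\le1$. If $a=\gamma\otimes1$, then $\deg(ab)=\gamma\wedge\deg b\ge0$. It remains to treat a nef divisor class $a$. By Kleiman's theorem, $a$ is a limit of effective $\R$-divisors, and $b$ is non-negative on these.
\end{proof}

\section{Residues of delta-forms}\label{res}

In this section, we define residues and use them to compute the coefficients of a $\delta$-preform on a tropical variety.

\begin{art}\label{bigK}
The polyhedra which occur in $\delta$-preforms need not be $\Gamma$-rational, so we enlarge $K$. Extend $v$ to a purely transcendental extension $K(\vartheta_i)_{i\in I}$ in such a way that the $v(\vartheta_i)$ form a $\Q$-basis of $\R/\Gamma$. Extend it further to an algebraic closure $\K$. This field has value group $\R$ and residue field $k$. We fix a homomorphic section $c\mapsto\varpi^c$ of $v:\K^\times\to\R$. Tropicalizations and their weights are invariant under extension of the valued field \cite{Gu}.

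Let $\Lambda\supseteq\R$ be an ordered abelian group. The \emph{standard part} of $\lambda\in\Lambda$ is $\st(\lambda)=\sup\{c\in\R\mid c\le\lambda\}\in[-\infty,\infty]$. It makes sense to say that $\hat w\in N\otimes\Lambda$ lies in a polyhedron or in its relative interior. By Fourier--Motzkin elimination, finitely many integral $\R$-affine equations and inequalities which hold at $\hat w$ also hold at some point of $N_\R$. We call this the \emph{transfer principle}.
\end{art}

\begin{art}\label{places}
Let $F/\K$ be finitely generated, and extend $v$ to a valuation of $F$ with value group $\Lambda$ and residue field $\tilde F$. Let $t$ be the rational rank of $\Lambda/\R$ and let $d={\rm trdeg}(\tilde F/k)$. Abhyankar's inequality says $t+d\le{\rm trdeg}(F/\K)$. If equality holds, we call $F$ an \emph{Abhyankar field}. Then $\tilde F/k$ is finitely generated \cite[\S10.3]{Bo}. Intermediate fields and finite extensions are again Abhyankar fields.

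A \emph{place} of $X$ is a point $\xi\in X(F)$ with values in an Abhyankar field. We put $\V_\xi=(\Lambda/\R)\otimes\R$ and $R^p(\xi)=R^p(\V_\xi,\tilde F)$, and we write $t(\xi),d(\xi)$ for $t,d$. The place is \emph{generic} if it identifies $F$ with the function field $\K(X)$.

Let $(V,\varphi_U)$ be a tropical chart. Suppose that $\xi\in U(F)$ and that $\trop(\xi)\in N_U\otimes\Lambda$ has a finite standard part which lies in $\trop_U(V)$. Then $f\mapsto\exp(-\st\,v(f(\xi)))$ is a point of $V$, the \emph{centre} of $\xi$. The same description of the centre is then valid in every chart which contains it. The \emph{places of $W$} are those with centre in $W$.
\end{art}

\begin{art}
A \emph{tropical polynomial} is a function $\psi=\max_{0\le j\le m}(-u_j-c_j)$ on $N_\R$ with $u_j\in M$ and $c_j\in\R$. Its corner locus gives the $\delta$-preform $\delta_\psi=d'd''[\psi]$. A \emph{presentation} of a $\delta$-preform of type $(p,p)$ on $\tilde\Omega$ is a finite sum
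\begin{equation}\label{pres}
\tilde\alpha=\sum_ig_i\,\gamma_i\wedge\delta_{\psi_{i1}}\wedge\dots\wedge\delta_{\psi_{il_i}}
\end{equation}
with continuous piecewise smooth functions $g_i$, forms $\gamma_i\in A^{p-l_i}(M_\R)$ and tropical polynomials $\psi_{ij}$. Products and pull-backs of presentations are computed termwise \cite[\S\S1--2]{GK17}.
\end{art}

\begin{lem}\label{preslem}
Every symmetric $\delta$-preform has a presentation locally.
\end{lem}

\begin{proof}
It suffices to treat a tropical cycle of codimension $l$ with smooth weights $m_\sigma$. Near a given point, which we take as the origin, we may assume that $\sigma$ runs through the cones of codimension $l$ of a regular projective fan $\Sigma$. Let $\mathscr M$ be the space of constant balanced weights on these cones. By \cite{FS,Ka}, it is the real Chow group of codimension $l$ of the toric variety, and it is spanned by products of $l$ corner loci of tropical polynomials. So we have to find a piecewise smooth map $\mu$ to $\mathscr M$ with $\mu(w)_\sigma=m_\sigma(w)$ for $w\in\sigma$.

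For $\tau\in\Sigma$, let $\mathscr M_\tau$ be the corresponding space for the star of $\tau$. The restriction $\mathscr M\to\mathscr M_\tau$ is surjective, because the Chow ring of the orbit closure is generated by restrictions of toric divisors. Choose a linear section $\iota_\tau$. Let ${\rm pr}_\tau:N_\R\to\tau$ be the map which is linear on every cone, fixes the rays of $\tau$ and sends the other rays to $0$.

Suppose that every $m_\sigma$ vanishes on the faces of $\sigma$ of dimension $<j$. Put
\[
\mu_j(w)=\sum_{\dim\tau=j}\iota_\tau\bigl((m_\sigma({\rm pr}_\tau w))_{\sigma\supseteq\tau}\bigr).
\]
If $w$ lies in a $j$-dimensional face $\tau'$ of $\sigma$, then ${\rm pr}_\tau w\in\tau\cap\tau'$. Hence only $\tau=\tau'$ contributes, and $\mu_j(w)_\sigma=m_\sigma(w)$. After subtracting $\mu_j$, the weights vanish on the faces of dimension $\le j$. We conclude by induction on $j$.
\end{proof}

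\begin{art}\label{defres}
Let $\xi\in T(F)$ be a place. For $\psi=\max_j(-u_j-c_j)$, the point $(\varpi^{c_j}\chi^{u_j}(\xi))_j$ of $\PP^m(F)$ reduces to a point of $\PP^m(\tilde F)$. This is a morphism to $\PP^m_k$ from a suitable model of $\tilde F$. Let $H_\psi(\xi)\in\Num^1(\tilde F)$ be the pull-back of the hyperplane class. For a presentation \eqref{pres} and $w\in\tilde\Omega$, we put
\[
\alpha_w(\xi):=\sum_ig_i(w)\,\gamma_i(\xi)\otimes H_{\psi_{i1}}(\xi)\cdots H_{\psi_{il_i}}(\xi)\in R^p(\xi).
\]
Here $\gamma_i(\xi)$ is the image of $\gamma_i$ under $M_\R\to\V_\xi$, $u\mapsto v(\chi^u(\xi))$. If $w=\st\,\trop(\xi)$ lies in $\tilde\Omega$, we call $\alpha(\xi):=\alpha_w(\xi)$ the \emph{residue}. The construction is compatible with sums, products and pull-backs of presentations. Independence of the presentation will be shown in Corollary \ref{indep}.

Let $M_\xi=\{u\in M\mid v(\chi^u(\xi))\in\R\}$. The residue classes of the elements $\varpi^{-v(\chi^u(\xi))}\chi^u(\xi)$ define an $\tilde F$-point of $\Spec k[M_\xi]$. We denote its Zariski closure by $S_\xi$. This makes sense for any valuation extending $v$. All classes $H_\psi(\xi)$ come from the subfield $k(S_\xi)$ of $\tilde F$.
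\end{art}

We say that $\hat w\in N\otimes\Lambda$ is \emph{generic in} a polyhedron $\tau$ if $\hat w\in\relint(\tau)$ and if $u(\hat w)\in\R$ holds only for $u\in M\cap\LL_\tau^\perp$. Every $\hat w$ is generic in a cell of a suitable subdivision of a given complete polyhedral complex. Indeed, it suffices to subdivide along the hyperplanes $u=u(\hat w)$, for $u$ in a basis of $\{u\in M\mid u(\hat w)\in\R\}$.

\begin{prop}\label{weight}
Let $Y\subseteq T_\K$ be a closed subvariety of dimension $n$ and let $\tilde\alpha$ be given by \eqref{pres}. Write $\tilde\alpha\wedge\delta_{\Trop(Y)}=\sum_\tau\alpha_\tau\wedge\delta_\tau$ for a sufficiently fine complete polyhedral complex $\Ccal$. Let $\Lambda\supseteq\R$ be divisible, and let $\hat w\in N\otimes\Lambda$ be generic in a cell $\tau\in\Ccal$ of dimension $t$. Let $\Xi$ be the set of $\Lambda$-valued valuations $\xi$ of $\K(Y)$ extending $v$ with $\trop(\xi)=\hat w$ and $\dim S_\xi=n-t$.

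Then $\Xi$ is a finite set of places with $\V_\xi=\LL_\tau^*$, and it is non-empty if and only if $\tau\subseteq\Trop(Y)$. There are constants $m_\xi>0$ such that
\begin{equation}\label{wf}
\alpha_\tau(w)=\sum_{\xi\in\Xi}m_\xi\deg\alpha_w(\xi)\qquad\text{for all }w\in\relint(\tau)\cap\tilde\Omega.
\end{equation}
\end{prop}

\begin{proof}
The ideal $I\subseteq\K[M]$ of $Y$ has a finite subset $G$ whose initial forms generate ${\rm in}_wI$ for every $w\in N_\R$ (a universal Gr\"obner basis, see \cite[\S\S2.5--2.6]{MS}). We take $\Ccal$ so fine that the $\psi_{ij}$ and the tropicalizations of the elements of $G$ are affine on its cells. Then $J={\rm in}_wI$ is independent of $w\in\relint(\tau)$.

Initial forms make sense for $\hat w$ as well. By the transfer principle, the initial forms of finitely many elements of $I$ at $\hat w$ are their initial forms at some $w\in\relint(\tau)$. Hence ${\rm in}_{\hat w}I=J$. Let $M'=M\cap\LL_\tau^\perp$. Every initial form at $\hat w$ is a monomial times an element of $k[M']$. So $J$ is generated by $J'=J\cap k[M']$. The scheme $Z=\Spec k[M']/J'$ is empty if $\tau\not\subseteq\Trop(Y)$, and of pure dimension $l:=n-t$ otherwise.

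Let $\xi\in\Xi$. Abhyankar's inequality shows that $\xi$ is a place with $d(\xi)=l$ and $\V_\xi=(M/M')_\R=\LL_\tau^*$. For $f\in I$, the terms of minimal valuation in $f(\xi)=0$ cancel. Hence $S_\xi\subseteq Z$, and $S_\xi$ is a component of $Z$.

Now let $S$ be a component of $Z$. Choose $t$ characters which are independent modulo $M'$, and $l$ characters from $M'$ which are algebraically independent on $S$. All $\xi\in\Xi$ with $S_\xi=S$ induce the same Gauss valuation on the field generated by these $n$ characters, and $\K(Y)$ is finite over that field. So there are only finitely many such $\xi$.

To see that there is one, let $\Rcal$ be the ring of all $\sum a_u\chi^u\in\K[M]$ with $v(a_u)+u(\hat w)\ge0$ for all $u$. Taking the initial terms of weight zero gives a homomorphism $\Rcal\to k[M']$ which maps $I\cap\Rcal$ into $J'$. So the generic point of $S$ defines a prime ideal of the subring $\Rcal/(I\cap\Rcal)$ of $\K(Y)$. Choose a valuation of $\K(Y)$ centred at this prime. The value of a monomial $a\chi^u$ has the same sign as $v(a)+u(\hat w)$. Hence the values of monomials form the ordered group $\R+M(\hat w)$. By Abhyankar's inequality, the full value group is torsion over this group, so it embeds into $\Lambda$. We have found $\xi\in\Xi$ with $S_\xi=S$.

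Only the summands of \eqref{pres} with $l_i=l$ contribute to either side of \eqref{wf}. The star of $\Trop(Y)$ along $\tau$, taken modulo $\LL_\tau$, is the weighted fan $\Trop(Z)$ \cite[\S\S10, 13]{Gu}. Tropical intersection numbers of fans agree with intersection numbers on toric compactifications (\cite{FS,Ka}, \cite[\S6.7]{MS}). Thus the weight of $\delta_{\psi_1}\wedge\dots\wedge\delta_{\psi_l}\wedge\delta_{\Trop(Y)}$ at $\tau$ is
\[
\sum_S{\rm mult}_S(Z)\,(H_1\cdots H_l\cdot\overline S).
\]
Here $\overline S$ is the closure in a suitable toric variety, and $H_j$ is the base point free class given by the monomials of $\psi_j$ which are maximal on $\tau$. For $S_\xi=S$, the pull-back of $H_j$ to $\tilde F$ is $H_{\psi_j}(\xi)$. Since $\gamma_i(\xi)=\gamma_i|_{\LL_\tau}$, we get \eqref{wf} for any positive $m_\xi$ with $\sum_{S_\xi=S}m_\xi[\tilde F:k(S)]={\rm mult}_S(Z)$.
\end{proof}

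\begin{art}\label{Uh}
Let $U\subseteq T$ be a closed subvariety of dimension $n$ over $K$. For a tuple $h=(h_1,\dots,h_m)$ of non-zero elements of $\Ocal(U)\otimes_K\K$, let $U_h\subseteq(T\times\G_m^m)_\K$ be the graph of $h$ over the locus where no $h_i$ vanishes. Enlarging $h$ refines the tropicalization. Subsets and $\delta$-preforms are pulled back to the larger space without change of notation. The next lemma isolates a single term in \eqref{wf}.
\end{art}

\begin{lem}\label{isolate}
Let $\xi$ be a generic place of $U$, viewed as a point of $U_h$. Let $\Pi\subseteq N_\R\times\R^m$ be an open polyhedron containing $\trop(\xi)$, and let $\tilde\alpha$ be a $\delta$-preform of type $(p,p)$ with a presentation on $\Pi$. Assume that $\deg\alpha_w(\xi)$ is not $*$-positive for any $w\in\Pi$. After enlarging $h$, there are a smooth function $g\ge0$ with compact support in $\Pi$ and a constant $*^\vee$-positive superform $\gamma$ of type $(n-p,n-p)$ such that
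\[
\int_{U_h}g\,\gamma\wedge\tilde\alpha<0.
\]
\end{lem}

\begin{proof}
Let $\Lambda$ be the divisible hull of the value group of $\xi$. Enlarge $h$ so that the characters span $\V_\xi$ and $\dim S_\xi=d(\xi)$. Then $\xi$ belongs to the finite set $\Xi$ attached to $\hat w=\trop(\xi)$. Enlarge $h$ once more so that the elements of $\Xi$ have distinct tropicalizations. Let $\tau$ and $\Xi'$ be the cell and the set attached to the new point $\trop(\xi)$.

An element $\xi'\ne\xi$ of $\Xi'$ has tropicalization $\hat w$ in the previous torus, but it is not in $\Xi$. In that torus we therefore have $\dim S_{\xi'}<d(\xi')$. As $\alpha_w(\xi')$ comes from $k(S_{\xi'})$, its degree is zero. So \eqref{wf} becomes $\alpha_\tau(w)=m_\xi\deg\alpha_w(\xi)$.

By the transfer principle, there is a real point $w\in\relint(\tau)\cap\Pi$. Choose a constant $*^\vee$-positive form on $\LL_\tau$ whose product with $\alpha_\tau(w)$ is negative. Let $\gamma$ be its pull-back under a linear projection onto $\LL_\tau$. The signed measure $\gamma\wedge\tilde\alpha\wedge\delta_{\Trop(U_h)}$ has negative density on $\tau$ near $w$. Hence it is not a positive measure on $\Pi$, and $g$ exists.
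\end{proof}

\begin{art}\label{flag}
Let $Y$ be a closed subvariety of codimension $c$ in a variety $S$ over any field. The function field of $S$ has a valuation, trivial on the ground field, which is centred at the generic point of $Y$, has value group $\Z^c$ and has residue field finite over the function field of $Y$. One obtains it from a maximal chain of subvarieties between $Y$ and $S$ by successive normalization. We call it a \emph{flag valuation along $Y$}.
\end{art}

\begin{lem}\label{generic}
Let $\alpha$ be given by a presentation on a tropical chart $(V,\varphi_U)$.
\begin{itemize}
\item[(a)] If $\alpha(\xi)$ is $*$-nef (resp.\ $*$-pseudoeffective) for all generic places of $V$, then it is so for all places of $V$.
\item[(b)] If $\deg\alpha(\xi)$ is $*$-positive for all generic places of $V$, then $\alpha(\xi)$ is $*$-nef for all places of $V$.
\end{itemize}
\end{lem}

\begin{proof}
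(a) Let $\xi$ be a place, let $Z\subseteq U_\K$ be its Zariski closure, and let $\xi_0$ be the induced place with values in $\K(Z)$. Take a flag valuation of $\K(U)$ along $Z$, extend the valuation of $\K(Z)$ to its residue field, and compose. This gives a generic place $\xi_1$ with the same centre as $\xi$. The characters are units along $Z$, so both $\alpha(\xi)$ and $\alpha(\xi_1)$ are images of $\alpha(\xi_0)$ as in Proposition \ref{ext}. That proposition gives the claim.

(b) By (a), we may assume $\xi$ generic. Choose a model $S$ of $\tilde F$ on which the maps to projective spaces from \ref{defres} are morphisms. Let $Y\subseteq S$ be a closed subvariety. Composing $\xi$ with a flag valuation along $Y$ gives a generic place $\xi_1$. Its value group surjects onto that of $\xi$ with infinitesimal kernel, so the centres agree. The class $H_\psi(\xi_1)$ is the pull-back of $H_\psi(\xi)|_Y$. Hence the map $\V_{\xi_1}\to\V_\xi$ sends $\deg\alpha(\xi_1)$ to a positive multiple of $\alpha(\xi)\cdot Y$, which is therefore $*$-positive.
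\end{proof}

\section{Slicing and specialization}\label{spec}

The functions $h$ found in Lemma \ref{isolate} have coefficients in $\K$. In this section, we move them to $K$.

\begin{lem}\label{slice}
Let $Y\subseteq T$ be a closed subvariety of dimension $q+e$ over $K$ and let $u_1,\dots,u_e\in M$. Let $\theta$ be a $\delta$-preform of type $(q,q)$ which has a presentation with compactly supported coefficients. For $c\in\R^e$, put
\[
I(c)=\int_Y\theta\wedge\delta_{\max(-u_1,-c_1)}\wedge\dots\wedge\delta_{\max(-u_e,-c_e)}.
\]
\begin{itemize}
\item[(a)] The function $I$ is continuous, and $\int I(c)\,dc=\int_Y\theta\wedge\vol(u_1,\dots,u_e)$.
\item[(b)] There is a finite union of $\Gamma$-rational hyperplanes in $\R^e$ with the following property. If $a\in(\K^\times)^e$ and $v(a)$ is not in this union, then the divisors $\chi^{u_j}=a_j$ cut out on $Y_\K$ an effective $q$-cycle $Y_a$, and $I(v(a))=\int_{Y_a}\theta$.
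\end{itemize}
\end{lem}

\begin{proof}
(a) By linearity, we may assume $I(c)=\int g\,\gamma\wedge\delta_{D_c}$, where $g$ is continuous and $D_c$ is the intersection of the $e$ corner loci with a fixed effective tropical cycle with constant weights. For such a cycle $D$ and a tropical polynomial $\psi$, the tropical Poincar\'e--Lelong formula gives $\delta_\psi\wedge\delta_D=d'd''(\psi\,\delta_D)$ \cite[\S3]{GK17}.

If a sequence of effective cycles converges as supercurrents, then its masses are locally bounded. So it also converges on test forms with continuous coefficients. As $\max(-u_j,-c_j)$ varies uniformly continuously with $c_j$, induction on $e$ shows that $I$ is continuous. The second claim follows by integrating the same formula over $c_j$, one index at a time. Indeed, for a test function $\rho$ on $\R$, the function $x\mapsto\int\rho(c)\max(-x,-c)\,dc$ has second derivative $\rho$.

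(b) Choose a $\Gamma$-rational polyhedral structure on $\Trop(Y)$. If $(u_1,\dots,u_j)$ has rank $<j$ on a cell, then the image of this cell lies in a $\Gamma$-rational hyperplane of $\R^j$. Outside the preimages of these hyperplanes, the successive tropical intersections have the expected dimension. In that situation, the tropicalization of the intersection cycle is the stable intersection of the tropicalizations, by Osserman--Payne \cite[\S5.1]{OP}.
\end{proof}

\begin{lem}\label{special}
In the situation of \ref{Uh}, let $\Acal\subseteq\K$ be a finitely generated $K$-algebra with $h_i\in\Ocal(U)\otimes_K\Acal$ for all $i$. Let $\theta$ be a $\delta$-preform of type $(n,n)$ which has a presentation with compactly supported coefficients. If $\int_{U_h}\theta<0$, then there is a $K$-homomorphism $b:\Acal\to K$ such that all $h_i(b)\in\Ocal(U)$ are non-zero and $\int_{U_{h(b)}}\theta<0$.
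\end{lem}

\begin{proof}
We are free to enlarge $\Acal$ inside $\K$. So we may assume that $\Acal$ contains $\vartheta_1^{\pm1},\dots,\vartheta_e^{\pm1}$ and that its fraction field is finite over $K(\vartheta_1,\dots,\vartheta_e)$. The valuation of the latter field has finitely many extensions $v_0=v,v_1,\dots$ to $\Acal$. After localizing, we may assume the following about $B=\Spec\Acal$. It is quasi-finite over $\G_m^e$, and no $h_i(b)$ is zero for any point $b$ of $B$. Moreover, $B$ is closed in a torus $T_B$ which has the $\vartheta_j$ among its characters, and the points $\trop(v_i)$ are distinct.

Choose a smooth $\rho\ge0$ with compact support on the tropicalization of $T_B$ which is $1$ at $\trop(v_0)$ and $0$ at the other $\trop(v_i)$. We apply Lemma \ref{slice} to the graph $Y\subseteq T\times\G_m^m\times T_B$ of $h$ over $U\times B$, to $\rho\,\theta$ and to the characters $\vartheta_j$. If $v(a)$ avoids the exceptional hyperplanes, we get
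\[
I(v(a))=\sum_{b\in B(\K),\ \vartheta(b)=a}m_b\,\rho(\trop\,b)\int_{U_{h(b)}}\theta\qquad\text{with }m_b>0.
\]
This applies to $a=(\vartheta_1,\dots,\vartheta_e)$, since $v(a)$ then lies on no $\Gamma$-rational hyperplane. The points $b$ above it are embeddings $\Acal\to\K$, and the inclusion is one of them. Those with $\rho(\trop\,b)\ne0$ induce $v_0$, so they satisfy $\Trop(U_{h(b)})=\Trop(U_h)$. Hence $I(v(a))<0$.

Since $I$ is continuous and $\Gamma$ is dense in $\R$, there is $a'\in(K^\times)^e$ with $v(a')$ outside the hyperplanes and $I(v(a'))<0$. The points of $B$ above $a'$ are $K$-rational, and one of them has the required property.
\end{proof}

\section{Positive delta-forms}\label{forms}

We now combine the results of the last two sections.

\begin{proof}[Proof of Theorem \ref{A}]
Conditions (2)--(4) are local on $W$. By Lemma \ref{preslem}, we may assume that $W=V$ for a tropical chart $(V,\varphi_U)$ on which $\alpha$ has a presentation $\tilde\alpha$. We prove the equivalence with (1) understood for this presentation.

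(1) $\Rightarrow$ (2): Let $f:X'\to X$ be a morphism and consider a tropical chart of $X'$ compatible with $(V,\varphi_U)$. The pulled back presentation has residue $\alpha(f\circ\xi')$ at a place $\xi'$, so it satisfies (1) as well. Hence it is enough to show that the coefficients of $\tilde\alpha\wedge\delta_{\Trop(U)}$ are $*$-positive.

Let $\tau$ be a cell as in Proposition \ref{weight} and let $w\in\relint(\tau)\cap\tilde\Omega$. Choose a basis $e_1,\dots,e_t$ of $N\cap\LL_\tau$ and order $\Lambda=\R\oplus\Q\varepsilon_1\oplus\dots\oplus\Q\varepsilon_t$ lexicographically. The point $\hat w=w+\sum\varepsilon_ie_i$ is generic in $\tau$ and has standard part $w$. By \eqref{wf}, the form $\alpha_\tau(w)=\sum m_\xi\deg\alpha(\xi)$ is $*$-positive.

(2) $\Rightarrow$ (3) and (2) $\Rightarrow$ (4) follow from \cite[Prop.~2.13]{GK}.

(3) $\Rightarrow$ (1): Suppose that (1) fails. By Lemma \ref{generic}(b), there is a generic place $\xi$ of $V$ such that $\deg\alpha(\xi)$ is not $*$-positive. The same holds for $\deg\alpha_w(\xi)$ if $w$ lies in a small open box $\Pi\subseteq\tilde\Omega$ around $\st\,\trop(\xi)$. Lemmas \ref{isolate} and \ref{special} give a tuple $h$ in $\Ocal(U)$, a function $g$ and a $*^\vee$-positive form $\gamma$ with
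\[
\int_{U_h}g\,\gamma\wedge\tilde\alpha<0.
\]
Now $U_h$ is an open subset of $X$ whose tropicalization map is proper. So $g\gamma$ induces a $*^\vee$-positive smooth form with compact support in $V$. Hence (3) fails.

(4) $\Rightarrow$ (1) for weak positivity: If (1) fails, we get the same inequality with $\gamma$ strongly positive. Such a form is a limit of positive combinations of forms $\vol(u_1,\dots,u_{n-p})$ with integral $u_j$. So we may assume that $\gamma$ is one of these. Apply Lemma \ref{slice} to $Y=U_h$ and $\theta=g\tilde\alpha$. By part (a), the function $I$ is negative on a non-empty open set. By part (b), there is $a\in(K^\times)^{n-p}$ such that some component $Z$ of $Y_a$ satisfies $\int_Zg\tilde\alpha<0$. The closure of $Z$ in $X$ violates (4).
\end{proof}

\begin{cor}\label{indep}
The residue $\alpha(\xi)$ does not depend on the chart or on the presentation. We have $(\alpha\wedge\beta)(\xi)=\alpha(\xi)\beta(\xi)$ and $(f^*\alpha)(\xi')=\alpha(f\circ\xi')$.
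\end{cor}

\begin{proof}
Pull back two presentations to a common chart around the centre of $\xi$. Their difference presents the zero form. Let $r$ be its residue. The above proof, applied to ordinary positivity, shows that $r$ and $-r$ are nef. The positive cone contains no line, so $r\cdot Y=0$ for all $Y$. Hence $r=0$. The formulas hold by \ref{defres}.
\end{proof}

\section{Positive delta-currents}\label{currents}

To study $[\alpha]_E$, we need enough positive test forms. We obtain them by lifting nef residue classes.

\begin{prop}\label{test}
Let $\alpha$ be a symmetric generalized $\delta$-form of type $(p,p)$ on $W$ and let $\xi$ be a generic place of $W$. For $i=1,\dots,r$, let $b_i\in R^{p_i}(\xi)$ be $*_i$-nef, where $r\geq1$ and $p+\sum p_i=n$. If $\deg(\alpha(\xi)b_1\cdots b_r)<0$, then there are $*_i$-positive $\delta$-forms $\beta_i$ of type $(p_i,p_i)$ with compact support in $W$ such that
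\[
\int_W\alpha\wedge\beta_1\wedge\dots\wedge\beta_r<0.
\]
\end{prop}

\begin{proof}
We may assume that $W=V$ for a chart $(V,\varphi_U)$ on which $\alpha$ has a presentation. Let $F=\K(U)$. Choose $y_1,\dots,y_t\in F^\times$ whose values form a basis of $\V_\xi$. By \ref{Nl}, there are a model $S$ of $\tilde F$ and very ample classes $H_j$ on $S$ such that each $b_i$ is a polynomial in the $H_j$ with coefficients in $A^\bullet(\V_\xi)$. The $H_j$ embed $S$ into a product $\PP$ of projective spaces in such a way that $S$ meets the dense torus. Lift the affine coordinate functions on $S$ to elements $z_{j\nu}\in F$ of valuation $0$. Then $\zeta=(y,z)$ is an $F$-point of a torus $T_0$ over $K$.

In the expression for $b_i$, read the coefficients as constant superforms in the $y$-coordinates. Replace $H_j$ by $\delta_{\psi_j}$, where $\psi_j$ is the tropicalization of $\log\max_\nu(1,|z_{j\nu}|)$. This defines a $\delta$-form $\beta_i^0$ on $T_0^\an$. Its presentation has constant coefficients and takes the value $b_i$ at $\zeta$.

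Lift finitely many multihomogeneous equations of $S$ to $K^\circ$ and dehomogenize them to polynomials $G_\mu(z)$. We have $v(G_\mu(\zeta))>0$. Put
\[
W_0=\{x\in T_0^\an\mid|G_\mu(x)|<1\text{ for all }\mu\}.
\]
If $\eta$ is a place of $W_0$, then the reduction of $z(\eta)$ in $\PP$ lies in $S$. Hence $\beta_i^0(\eta)$ is obtained from $b_i$ by a linear map $\V_\xi\to\V_\eta$ and by pull-back along a morphism to $S$. It is therefore $*_i$-nef. By Theorem \ref{A}, the form $\beta_i^0$ is $*_i$-positive on $W_0$.

Choose $h$ such that the coordinates of $\zeta$ and the non-zero $G_\mu(\zeta)$ are quotients of entries of $h$. Then $\theta=\tilde\alpha\wedge\beta_1^0\wedge\dots\wedge\beta_r^0$ has a presentation on $\tilde\Omega\times\R^m$, with $\theta_w(\xi)=\alpha_w(\xi)b_1\cdots b_r$. Let $\Pi$ be the open polyhedron defined by two conditions. First, the $N_\R$-component lies in a small box around the standard part of $\trop_U(\xi)$. Second, the linear forms given by the non-zero $G_\mu(\zeta)$ are positive. Then $\trop(\xi)\in\Pi$ and $\deg\theta_w(\xi)<0$ on $\Pi$. By Lemma \ref{isolate}, after enlarging $h$ there is a smooth $g\ge0$ with compact support in $\Pi$ and $\int_{U_h}g\theta<0$.

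By Lemma \ref{special}, we may specialize $h$ to a tuple in $\Ocal(U)$ and keep this inequality. The identities which express $G_\mu(\zeta)$ as zero or as a quotient of entries of $h$ survive the specialization. We obtain a $K$-morphism $\zeta:U_h\to T_0$ which maps $\trop^{-1}(\Pi)\subseteq V$ into $W_0$. Put $g_1=g$. For $i>1$, choose a smooth $g_i\ge0$ with compact support in $\Pi$ which is $1$ on the support of $g$. The forms $\beta_i=(g_i\circ\trop)\,\zeta^*\beta_i^0$ have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
(1$'$) $\Rightarrow$ (2$'$): The $\delta$-current $[f^*\alpha]_E$ is symmetric because $\alpha$ is. Let $\beta$ be a $*^\vee$-positive generalized $\delta$-form of complementary type with compact support in $f^{-1}(W)$. At a generic place $\xi'$ of $f^{-1}(W)$, the class $\beta(\xi')$ is $*^\vee$-nef by Theorem \ref{A}, and $\alpha(f\circ\xi')$ is $*$-pseudoeffective. So the residue of $f^*\alpha\wedge\beta$ has non-negative degree. By Lemma \ref{generic}(b) and Theorem \ref{A}, the form $f^*\alpha\wedge\beta$ is positive. Hence its integral is non-negative.

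(2$'$) $\Rightarrow$ (3$'$) is trivial.

(3$'$) $\Rightarrow$ (1$'$): By Lemma \ref{generic}(a), it suffices to consider generic places. For these, the claim is Proposition \ref{test} with $r=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
(a) For these $p$, the three kinds of positivity for currents on $W$ agree. So (4) is equivalent to (1)--(3) for every $*$. Smooth forms are $\delta$-forms, so (3$'$) implies (3). At a generic place we have $t+d=n$. Hence (1) implies (1$'$) by Proposition \ref{kleiman} and Lemma \ref{generic}(a).

(b) Apply Proposition \ref{weight} to a real point of a tropical chart in $W$. This gives a generic place of $W$ with $d=n$. Its residue field is finite over the function field of $\mathbb A^n_k$. Let $E$ be an elliptic curve over $k$, and choose a surface in $\mathbb A^n_k$ which is birational to $E\times E$. Compose the place with an extension of a flag valuation along this surface. We get a generic place $\xi$ of $W$ with $t(\xi)=n-2$ whose residue field is finite over $k(E\times E)$. Let $y_1,\dots,y_{n-2}$ be a basis of $\V_\xi$.

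For $m\in\Z^2$, let $D(m)\in\Num^1(E\times E)$ be the pull-back of the class of a point under $(x_1,x_2)\mapsto m_1x_1+m_2x_2$. This class is nef, and it is quadratic in $m$. Write $D(m)=\sum m_im_jD_{ij}$ with $D_{12}=D_{21}$. From $D(m)\cdot D(m')=(m_1m_2'-m_2m_1')^2$, we get $D_{11}^2=D_{22}^2=0$ and $D_{12}^2=-\frac12$. Put
\[
a_0=\sum_{i,j=1}^2d'y_i\wedge d''y_j\otimes D_{ij},\qquad b_0=\sum_{i,j=1}^2d'y_i\wedge d''y_j\otimes D'_{ij},
\]
where $D'_{11}=D_{22}$, $D'_{22}=D_{11}$ and $D'_{12}=D'_{21}=-D_{12}$. For every curve $Y$, the matrix $(D_{ij}\cdot Y)$ is positive semidefinite, and so is its adjugate $(D'_{ij}\cdot Y)$. Hence $a_0$ and $b_0$ are strongly nef. On $E\times E$, however,
\[
\deg(a_0b_0)=(D_{11}^2+D_{22}^2+2D_{12}^2)\,\vol(y_1,y_2)=-\vol(y_1,y_2).
\]
Now apply Proposition \ref{test} to the constant function $1$ and to the strongly nef classes $a_0\,\vol(y_3,\dots,y_p)\in R^p(\xi)$ and $b_0\,\vol(y_{p+1},\dots,y_{n-2})\in R^{n-p}(\xi)$.
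\end{proof}

Theorem \ref{C}(a) applies in particular to the first Chern form of a $\delta$-metric. For such a metric, it shows that the four plurisubharmonicity notions of \cite[3.5]{GK} coincide and can be tested on closed curves. We also obtain a version of \cite[Prop.~2.9(b)]{GK} without positive representatives.

\begin{cor}
Let $\alpha$ be a symmetric generalized $\delta$-form such that $[\alpha]_E$ is strongly positive, for example a positive one of type $(1,1)$. If $\beta$ is a $*$-positive generalized $\delta$-form, then so is $\alpha\wedge\beta$.
\end{cor}

\begin{proof}
Let $\gamma$ be a $*^\vee$-positive smooth test form for $\alpha\wedge\beta$. By \ref{lin}, the form $\beta\wedge\gamma$ is weakly positive. The proof of (1$'$) $\Rightarrow$ (2$'$) allowed generalized test forms, so $\int\alpha\wedge\beta\wedge\gamma\ge0$. Now apply Theorem \ref{A}.
\end{proof}

\section{Formal metrics}\label{formal}

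In this section, we keep the notation of Theorem \ref{D}. By the valuative criterion, a place $\xi\in X(F)$ has a reduction $\tilde\xi\in\Xcal_s(\tilde F)$. We will use the lifting theorem \cite[Thm.~4.1]{GK}. It states that every closed subvariety $Y$ of the special fibre of a flat $K^\circ$-scheme of finite type is a component of $(\overline Z)_s$ for a closed subvariety $Z$ of the generic fibre with $\dim Z=\dim Y$.

\begin{lem}\label{model}
{\rm (a)} For every place $\xi$ of $W$, we have $\alpha(\xi)=1\otimes\tilde\xi^*a$.

{\rm (b)} A closed subvariety $Y$ of $\Xcal_s$ is contained in $\pi(W)$ if and only if it is the closure of $\tilde\xi$ for some place $\xi$ of $W$.
\end{lem}

\begin{proof}
(a) By Corollary \ref{indep}, it suffices to treat the first Chern form of one line bundle $\Lcal$. Let $x$ be the centre of $\xi$. By Chow's lemma \cite[5.7.14]{RG}, $\Xcal$ has a projective modification which is an isomorphism over an affine neighbourhood of $x$ in $X$. So we may assume $\Xcal$ projective and then, by linearity, $\Lcal$ very ample.

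Choose generating sections $s_0,\dots,s_m$ of $\Lcal$, none of which vanishes at $x$. On a tropical chart around $x$, the function $-\log\|s_0\|=\max_j\log|s_j/s_0|$ is given by a tropical polynomial $\psi$, and $\delta_\psi$ represents the first Chern form. By construction, $H_\psi(\xi)=\tilde\xi^*c_1(\Lcal)$.

(b) Let $x\in W$. As shown in the proof of \cite[Lemma 6.9]{GK}, there is an algebraic model $\Xcal'$ dominating $\Xcal$ such that the closure $Y'$ of $\pi'(x)$ satisfies $\pi'^{-1}(Y')\subseteq W$. Since $\pi'$ is surjective, the closure of $\pi(x)$ is contained in $\pi(W)$. If $\xi$ has centre $x$, then $\tilde\xi$ is a specialization of $\pi(x)$. This proves one direction.

Conversely, let $\pi(x)$ be the generic point of $Y$, with $x\in W$. Lift $Y'$ to a subvariety $Z\subseteq X$ of the same dimension. Choose a valuation of $\K(Z)$ centred at the generic point of $Y'$ in $\overline Z\otimes\K^\circ$. By Abhyankar's inequality, this is a place $\xi$ with value group $\R$. Its centre lies in $\pi'^{-1}(Y')\subseteq W$, and $\tilde\xi$ is dense in $Y$.
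\end{proof}

\begin{lem}\label{fourfold}
Over every algebraically closed field $k$, there are a projective fourfold $S$ and nef classes $a,b\in\Num^2(S)$ with $\deg(ab)<0$.
\end{lem}

\begin{proof}
Over $\mathbb C$, this is shown in \cite{DELV} for the fourth power of an elliptic curve with complex multiplication. That example is defined over $\overline\Q$, and nefness is invariant under extension of algebraically closed fields. This settles characteristic zero.

In positive characteristic, let $S=E^4$ for a supersingular elliptic curve $E$. The product polarization $H$ identifies $\Num^1(S)$ with the hermitian $4\times4$ matrices over the quaternions $\R\langle{\bf i},{\bf j},{\bf k}\rangle$. Ample classes correspond to positive definite matrices, and $D^4$ is $24$ times the product of the eigenvalues of $D$ \cite[\S\S16, 20, 21]{Mu}.

Let $\lambda_\nu$ and $\rho_\nu$, for $\nu=1,2,3$, be the real $4\times4$ matrices of left and right multiplication by the three imaginary units. They are antisymmetric with square $-1$. The $\lambda_\nu$ anticommute with each other, so do the $\rho_\nu$, and $\lambda_\nu\rho_\mu=\rho_\mu\lambda_\nu$ has trace zero. Put
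\begin{align*}
(D_1,\dots,D_6)&=({\bf j}\lambda_1,{\bf j}\lambda_2,{\bf j}\lambda_3,{\bf k}\rho_1,{\bf k}\rho_2,{\bf k}\rho_3),& a&=H^2-\textstyle\sum_iD_i^2,\\
(D'_1,\dots,D'_6)&=({\bf k}\lambda_1,{\bf k}\lambda_2,{\bf k}\lambda_3,{\bf j}\rho_1,{\bf j}\rho_2,{\bf j}\rho_3),& b&=H^2-\textstyle\sum_iD_i'^2.
\end{align*}
Each sextuple consists of anticommuting hermitian involutions of trace zero. Like Ottem's nef class on hyperk\"ahler fourfolds \cite{Ot}, the classes $a$ and $b$ are duals of quadratic forms.

We show that $a$ is nef; the proof for $b$ is the same. Let $Y\subseteq S$ be a surface and let $0<\epsilon<1$. On $\R^7$, consider the quadratic forms
\[
Q(x)=x_0^2-\sum_{i\ge1}x_i^2,\qquad q(x)=\Bigl(x_0H+\epsilon\sum_{i\ge1}x_iD_i\Bigr)^2\cdot Y.
\]
If $Q(x)\ge0$ and $x_0>0$, then the class in brackets is ample, so $q(x)>0$. Hence $q$ attains a minimum on $\{Q=1,\ x_0>0\}$, say at $e_0$. Complete $e_0$ to a $Q$-orthogonal basis with $Q(e_i)=-1$ for $i\ge1$. By minimality, these $e_i$ are $q$-orthogonal to $e_0$. The Hodge index theorem on $Y$ gives $q(e_i)\le0$. Computing the trace of $q$ with respect to $Q$ in two bases, we get
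\[
\Bigl(H^2-\epsilon^2\sum_iD_i^2\Bigr)\cdot Y=q(e_0)-\sum_{i\ge1}q(e_i)>0.
\]
Letting $\epsilon\to1$ shows $a\cdot Y\ge0$.

The matrices $D_i$ and $D_i'$ anticommute. Hence the intersection number $(xD_i+yD_i')^4$ equals $24(x^2+y^2)^2$, and $D_i^2D_i'^2=8$. For $i\ne j$, the matrices $D_i$ and $D_j'$ commute and their product has trace zero. So $(xD_i+yD_j')^4=24(x^2-y^2)^2$, and $D_i^2D_j'^2=-8$. In the same way, $H^2D_i^2=H^2D_i'^2=-8$. Therefore
\[
\deg(ab)=24+12\cdot8+6\cdot8-30\cdot8=-72.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
(a) By Lemma \ref{model}, condition (1) says that $a$ becomes nef on suitable projective varieties dominating the closed subvarieties contained in $\pi(W)$. By the projection formula, as in the remark after Definition \ref{cones}, this is equivalent to the stated inequalities.

(b) The nef cone in $\Num^\bullet(S)$ is dual to the pseudoeffective cone of cycles. Hence a class $1\otimes c$ is $*$-pseudoeffective in the sense of Definition \ref{cones} if and only if $c\cap[S]$ is pseudoeffective on every model $S$ where $c$ is defined. So the stated condition implies (1$'$) by Lemma \ref{model}.

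Conversely, assume (1$'$) and let $Y$ be the image of $g:S\to\Xcal_s$. By Lemma \ref{model}, the class $a$ is pseudoeffective over an extension $\tilde F$ of $k(Y)$. We apply Proposition \ref{ext} first to $k(Y)\subseteq\tilde F$ and then to $k(Y)\subseteq k(S)$. It follows that $g^*a\cap[S]$ is pseudoeffective.

(c) Let $S$ be the product of the fourfold from Lemma \ref{fourfold} with $\PP^{p-2}\times\PP^{n-p-2}$. Multiply the two classes of that lemma by the point classes of $\PP^{p-2}$ and $\PP^{n-p-2}$, respectively. We get nef classes of codimensions $p$ and $n-p$ with negative product. So the first one is not pseudoeffective.

By \ref{Nl}, after a modification of $S$ this class is a polynomial $P$ in the hyperplane classes of an embedding of $S$ into a product $\PP_k$ of projective spaces. The lifting theorem gives an $n$-dimensional subvariety $X\subseteq\PP_K$ such that $S$ is a component of the special fibre of its closure $\Xcal\subseteq\PP_{K^\circ}$. Let the $\Lcal_i$ be the restrictions of the hyperplane bundles. The set $W=\pi^{-1}(S)$ is open and satisfies $\pi(W)=S$. Hence the conditions in (a) hold and those in (b) fail.
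\end{proof}

\end{document}
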